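\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Double shuffle relations by Riemann sums]{Double shuffle relations for refined symmetric multiple zeta values by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Refined symmetric multiple zeta values (RSMZVs) are iterated integrals along a loop which starts at $0$ and encircles $1$. Hirose proved that they satisfy double shuffle relations, deriving the harmonic product formula from the regularization theorem of Ihara--Kaneko--Zagier. In this paper, we give a direct and elementary proof. A telescoping identity and an average over roots of unity turn a finite multiple harmonic sum into a Riemann sum for the loop integral, and the harmonic product formula passes to the limit. No property of multiple zeta values is used. The same argument shows that the limits defining Bachmann--Takeyama--Tasaka's $\xi$-values exist and are equal to RSMZVs.
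\end{abstract}


\maketitle

\section{Introduction}

An index is a tuple $\Bbbk=(k_{1},\dots,k_{d})$ of positive integers with $d\geq0$, and its weight is $\wt(\Bbbk)=k_{1}+\cdots+k_{d}$. Kaneko and Zagier \cite{KZ} attached to each index a symmetric multiple zeta value, which is a combination of multiple zeta values taken modulo $\pi^{2}$. Hirose \cite{Hirose} lifted it to a complex number $\zeta^{RS}(\Bbbk)$, the \emph{refined symmetric multiple zeta value} (RSMZV), by means of an iterated integral along a loop from $0$ around $1$. His main theorem says that RSMZVs obey both a shuffle and a harmonic product formula. The former is a general property of iterated integrals. The difficulty lies in the latter, which is the multiplication rule of nested sums, while no sum appears in the definition.

We supply the missing sum. For $N\geq2$, put
\begin{equation}
S_{N}(\Bbbk):=\Bigl(-\frac{2\pi i}{N}\Bigr)^{\wt(\Bbbk)}\sum_{0<m_{1}<\cdots<m_{d}<N}\frac{1}{(1-q^{m_{1}})^{k_{1}}\cdots(1-q^{m_{d}})^{k_{d}}},\qquad q=e^{2\pi i/N}.\label{eq:SN}
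\end{equation}
We prove the following statements, in this order:
\begin{itemize}
\item $S_{N}(\Bbbk)$ is exactly a Riemann sum for the iterated integral $\zeta^{RS}(\Bbbk)$, taken along the circle $|z-1|=1$ (Proposition~\ref{prop:discrete}).
\item $S_{N}(\Bbbk)\to\zeta^{RS}(\Bbbk)$ as $N\to\infty$, by dominated convergence (Proposition~\ref{prop:limit}).
\item The double shuffle relations hold (Theorem~\ref{thm:main}), since $S_{N}$ satisfies the harmonic product formula for every $N$.
\end{itemize}

\begin{rem}
The proof in \cite{Hirose} expands RSMZVs in shuffle regularized multiple zeta values, converts these to harmonic regularized values by the regularization theorem \cite[Theorem 1]{IKZ}, combines the resulting gamma factors by the reflection formula, and concludes with the Hopf algebra structure of the harmonic algebra. Our proof of Theorem~\ref{thm:main} uses none of these four steps. As noted in \cite{Hirose}, an equivalent definition of RSMZVs and the shuffle product formula are also due to Jarossay \cite{Jaro}.
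\end{rem}

\begin{rem}
The idea of letting $N\to\infty$ in harmonic $q$-sums at $q=e^{2\pi i/N}$ belongs to Bachmann, Takeyama and Tasaka \cite{BTT}, and (\ref{eq:SN}) is a slight variant of their sums. They expressed the limits by harmonic regularized values. Together with \cite{Hirose} this implies Proposition~\ref{prop:limit}, so what is new there is the direct proof.

Rewriting a multiple harmonic sum as a Riemann sum is an idea of Maesaka, Seki and Watanabe \cite{MSW}, who treated the segment $[0,1]$ by the connected sum method of Seki and Yamamoto \cite{SY}. It was applied to the extended double shuffle relations in \cite{Seki} and \cite{HMS}. The computation closest to ours is Tsuruta's $q$-analogue \cite{Tsuruta}, whose connector is $C_{m}(n)/C_{m}(N-1)$ in the notation of Section~\ref{sec:sums}. At a root of unity, every factor in his formula is singular at the ends of the range of summation, and the result is a duality between two harmonic sums. We drop the denominator of the connector, and we average over $n$ instead of evaluating at $n=N-1$. These two changes produce the loop integral.
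\end{rem}

The paper is organized as follows. Section~\ref{sec:integral} recalls the definition of RSMZVs and writes them as integrals over a circle. Section~\ref{sec:relations} states the double shuffle relations, and Section~\ref{sec:sums} proves them. Section~\ref{sec:complement}, which is not needed for that proof, recovers two further results of \cite{Hirose}.

\section{\label{sec:integral}Integral expression of refined symmetric multiple zeta values}

\subsection{Iterated integral symbols}

Let $\beta:[0,1]\to\mathbb{C}$ be the path which runs from $0$ to $\frac{1}{2}$ on the real axis, goes once counterclockwise around $|z-1|=\frac{1}{2}$, and returns to $0$ on the real axis, parametrized so that $\beta'(0)=1$ and $\beta'(1)=-1$. We recall the standard definition of iterated integrals with tangential base points (see \cite[Section 2]{Gon}). For $a_{1},\dots,a_{r}\in\{0,1\}$, there is a unique polynomial $P$ with
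\begin{equation}
\int_{\varepsilon<t_{1}<\cdots<t_{r}<1-\varepsilon}\prod_{j=1}^{r}\frac{d\beta(t_{j})}{\beta(t_{j})-a_{j}}=P(\log\varepsilon)+O(\varepsilon|\log\varepsilon|^{r+1})\qquad(\varepsilon\to0),\label{eq:reg}
\end{equation}
and one sets $I_{\beta}(a_{1},\dots,a_{r}):=P(0)$. When $a_{1}=a_{r}=1$, this is the ordinary convergent integral over $0<t_{1}<\cdots<t_{r}<1$.

\subsection{Definition of RSMZVs and an integral over a circle}

\begin{defn}[\cite{Hirose}]
The RSMZV of an index $\Bbbk=(k_{1},\dots,k_{d})$ is
\[
\zeta^{RS}(\Bbbk):=\frac{(-1)^{d}}{2\pi i}I_{\beta}(1,\{0\}^{k_{1}-1},\dots,1,\{0\}^{k_{d}-1},1),
\]
where $\{0\}^{a}$ stands for $a$ consecutive zeros.
\end{defn}

For $\Bbbk\neq\emptyset$, let $\Bbbk^{-}$ be $(k_{1},\dots,k_{d-1})$ if $k_{d}=1$, and $(k_{1},\dots,k_{d-1},k_{d}-1)$ if $k_{d}\geq2$. The multiple polylogarithms are the holomorphic functions near $z=0$ given by $\Li_{\emptyset}=1$ and, for $\Bbbk\neq\emptyset$,
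\begin{equation}
\Li_{\Bbbk}(0)=0,\qquad d\Li_{\Bbbk}(z)=\begin{cases}
\Li_{\Bbbk^{-}}(z)\,dz/(1-z) & k_{d}=1\\
\Li_{\Bbbk^{-}}(z)\,dz/z & k_{d}\geq2.
\end{cases}\label{eq:Li}
\end{equation}
Continue them analytically along the circle $z=1-e^{2\pi it}$, and put
\[
\ell_{\Bbbk}(t):=\Li_{\Bbbk}(1-e^{2\pi it})\quad(0\leq t<1),\qquad x(t):=\frac{-2\pi i}{1-e^{2\pi it}}\quad(0<t<1).
\]
On this circle, $dz/(1-z)=-2\pi i\,dt$ and $dz/z=(x(t)+2\pi i)\,dt$. Hence, for $\Bbbk\neq\emptyset$,
\begin{equation}
\ell_{\Bbbk}(0)=0,\qquad\ell_{\Bbbk}'(t)=\begin{cases}
-2\pi i\,\ell_{\Bbbk^{-}}(t) & k_{d}=1\\
x(t)\,\ell_{\Bbbk^{-}}(t)+2\pi i\,\ell_{\Bbbk^{-}}(t) & k_{d}\geq2.
\end{cases}\label{eq:ode}
\end{equation}
The next lemma only says that $\beta$ may be replaced by the circle, as is done for instance in \cite[Example 1.1]{HS}.

\begin{lem}
\label{lem:circle}For every index $\Bbbk$, we have $\zeta^{RS}(\Bbbk)=\int_{0}^{1}\ell_{\Bbbk}(t)\,dt$.
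\end{lem}

\begin{proof}
Carrying out all integrations in the definition except the last, we get
\[
\zeta^{RS}(\Bbbk)=\frac{1}{2\pi i}\int_{\beta}\Li_{\Bbbk}(z)\frac{dz}{z-1},
\]
where $\Li_{\Bbbk}$ is continued along $\beta$. Cut off both $\beta$ and the circle at $|z|=\varepsilon$, and join their corresponding ends by two arcs of $|z|=\varepsilon$ in the right half-plane. The resulting paths are homotopic in $\{{\rm Re}\,z>0\}\setminus\{1\}$. By (\ref{eq:Li}) and induction, each branch of $\Li_{\Bbbk}$ is $O(|\log|z||^{\wt(\Bbbk)})$ as $z\to0$ in this half-plane, so the contribution of the arcs tends to $0$. Thus we may integrate along the circle, where $dz/(z-1)=2\pi i\,dt$.
\end{proof}

\subsection{Algebraic settings}

In the non-commutative polynomial ring $\mathbb{Q}\langle e_{0},e_{1}\rangle$, let $\mathfrak{h}$ be the span of the nonempty words, and $\mathfrak{h}^{0}$ the span of the words which begin and end with $e_{1}$. Put $y_{k}:=-e_{1}e_{0}^{k-1}$. A basis of $\mathfrak{h}^{0}$ is given by
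\[
w(k_{1},\dots,k_{d}):=y_{k_{1}}\cdots y_{k_{d}}e_{1}\qquad(d\geq0,\ k_{1},\dots,k_{d}\geq1).
\]
We regard $I_{\beta}$ as a linear map through $I_{\beta}(e_{a_{1}}\cdots e_{a_{r}}):=I_{\beta}(a_{1},\dots,a_{r})$, and put
\[
Z^{RS}:=\frac{1}{2\pi i}I_{\beta}:\mathfrak{h}\to\mathbb{C},
\]
so that $Z^{RS}(w(\Bbbk))=\zeta^{RS}(\Bbbk)$.

\section{\label{sec:relations}Relations of refined symmetric multiple zeta values}

The shuffle product on $\mathbb{Q}\langle e_{0},e_{1}\rangle$ is the bilinear product with unit $1$ such that
\[
e_{a}u\shuffle e_{b}v=e_{a}(u\shuffle e_{b}v)+e_{b}(e_{a}u\shuffle v).
\]
The harmonic product on $\mathfrak{h}^{0}$ is the bilinear product with unit $e_{1}=w(\emptyset)$ such that
\begin{equation}
y_{k}u*y_{l}v=y_{k}(u*y_{l}v)+y_{l}(y_{k}u*v)+y_{k+l}(u*v)\qquad(u,v\in\mathfrak{h}^{0}).\label{eq:harmonic}
\end{equation}
In other words, it is the usual harmonic product of indices, transported by $w$.\footnote{In the 2018 preprint version of \cite{Hirose}, the last term of this recursion is misprinted with the opposite sign. The example $w(k)*w(l)=w(k,l)+w(l,k)+w(k+l)$ and the proof given there both use (\ref{eq:harmonic}).}

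\begin{thm}[Double shuffle relations for RSMZVs, \cite{Hirose}]
\label{thm:main}The following hold:
\begin{itemize}
\item $Z^{RS}(u\shuffle v)=2\pi i\,Z^{RS}(u)Z^{RS}(v)$ for all $u,v\in\mathfrak{h}$,
\item $Z^{RS}(u*v)=Z^{RS}(u)Z^{RS}(v)$ for all $u,v\in\mathfrak{h}^{0}$.
\end{itemize}
\end{thm}

The proof is completed in Section~\ref{sub:proof}.

\section{\label{sec:sums}Relation to multiple harmonic sums at roots of unity}

\subsection{Discrete polylogarithms}

Fix $N\geq2$ and put
\[
q:=e^{2\pi i/N},\qquad h:=-\frac{2\pi i}{N},\qquad x_{m}:=\frac{h}{1-q^{m}}=\frac{1}{N}\,x\Bigl(\frac{m}{N}\Bigr)\quad(0<m<N).
\]
For $0\leq m,n<N$, we use
\[
C_{m}(n):=(1-q^{n})(1-q^{n-1})\cdots(1-q^{n-m+1})
\]
as a substitute for the power $z^{m}$ at the point $z=1-q^{n}$ of the circle. Note that $C_{0}(n)=1$, and that $C_{m}(n)=0$ for $m>n$. Imitating the power series of $\Li_{\Bbbk}(z)$, we define
\[
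\lambda_{\Bbbk}(n):=\sum_{0=m_{0}<m_{1}<\cdots<m_{d}<N}x_{m_{1}}^{k_{1}}\cdots x_{m_{d}}^{k_{d}}\,C_{m_{d}}(n)\qquad(0\leq n<N).
\]
In particular $\lambda_{\emptyset}(n)=1$. The same sum without the factor $C_{m_{d}}(n)$ is $S_{N}(\Bbbk)$. The following are exact discrete counterparts of Lemma~\ref{lem:circle} and (\ref{eq:ode}).

\begin{prop}
\label{prop:discrete}For every index $\Bbbk$, we have
\begin{equation}
S_{N}(\Bbbk)=\frac{1}{N}\sum_{n=0}^{N-1}\lambda_{\Bbbk}(n).\label{eq:mean}
\end{equation}
If $\Bbbk\neq\emptyset$, then $\lambda_{\Bbbk}(0)=0$ and, for $0<n<N$,
\begin{equation}
\lambda_{\Bbbk}(n)-\lambda_{\Bbbk}(n-1)=\begin{cases}
h\,\lambda_{\Bbbk^{-}}(n-1) & k_{d}=1\\
x_{n}\,\lambda_{\Bbbk^{-}}(n)-h\,\lambda_{\Bbbk^{-}}(n-1) & k_{d}\geq2.
\end{cases}\label{eq:difference}
\end{equation}
\end{prop}

\begin{proof}
As a polynomial in $q^{n}$, the product $C_{m}(n)$ has degree $m<N$ and constant term $1$. Its mean over $0\leq n<N$ is therefore $1$, which proves (\ref{eq:mean}). For $\Bbbk\neq\emptyset$ we have $\lambda_{\Bbbk}(0)=0$, because $C_{m}(0)=0$ for $m>0$.

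Let $0<m,n<N$ and $c=C_{m-1}(n-1)$. Then $C_{m}(n)=(1-q^{n})c$ and $C_{m}(n-1)=(1-q^{n-m})c$, and their difference is $(1-q^{m})q^{n-m}c$. Hence
\begin{align}
x_{m}\bigl(C_{m}(n)-C_{m}(n-1)\bigr)=hq^{n-m}c & =h\,C_{m-1}(n-1)-h\,C_{m}(n-1)\label{eq:key1}\\
 & =x_{n}\,C_{m}(n)-h\,C_{m}(n-1).\label{eq:key2}
\end{align}
If $k_{d}\geq2$, then (\ref{eq:key2}) with $m=m_{d}$ gives (\ref{eq:difference}) term by term. If $k_{d}=1$, we sum (\ref{eq:key1}) over $m_{d-1}<m<N$. Since $C_{N-1}(n-1)=0$, the sum telescopes to $h\,C_{m_{d-1}}(n-1)$, and (\ref{eq:difference}) follows again.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}
\label{prop:limit}For every index $\Bbbk$, we have $\lim_{N\to\infty}S_{N}(\Bbbk)=\zeta^{RS}(\Bbbk)$.
\end{prop}

\begin{proof}
Both sides are $1$ for $\Bbbk=\emptyset$, so let $\Bbbk\neq\emptyset$. As a majorant we use the increasing function
\[
g(t):=\sqrt{\frac{t}{1-t}},\qquad g'(t)=\frac{g(t)}{2t(1-t)}=\frac{1}{2}\,t^{-1/2}(1-t)^{-3/2}.
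\]
We claim that
\begin{enumerate}
\item[(a)] $|\lambda_{\Bbbk}(n)|\leq K_{\Bbbk}\,g(n/N)$ for $0\leq n<N$, with a constant $K_{\Bbbk}$ depending only on $\Bbbk$;
\item[(b)] $\lambda_{\Bbbk}(n)\to\ell_{\Bbbk}(t)$ whenever $N\to\infty$ and $n/N\to t\in(0,1)$.
\end{enumerate}
This suffices. Indeed, $g$ is integrable on $(0,1)$, so (\ref{eq:mean}), dominated convergence and Lemma~\ref{lem:circle} give
\[
S_{N}(\Bbbk)=\int_{0}^{1}\lambda_{\Bbbk}(\lfloor Nt\rfloor)\,dt\longrightarrow\int_{0}^{1}\ell_{\Bbbk}(t)\,dt=\zeta^{RS}(\Bbbk).
\]

We prove the claim by induction on the weight. In weight one it holds because $\lambda_{(1)}(n)=-2\pi in/N$, $\ell_{(1)}(t)=-2\pi it$ and $t\leq g(t)$. Let $\wt(\Bbbk)\geq2$. For $0<s\leq1-1/N$, put $j=\lceil Ns\rceil$ and $D_{N}(s):=N(\lambda_{\Bbbk}(j)-\lambda_{\Bbbk}(j-1))$, so that
\begin{equation}
\lambda_{\Bbbk}(n)=\int_{0}^{n/N}D_{N}(s)\,ds.\label{eq:integrate}
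\end{equation}
Comparing (\ref{eq:difference}) with (\ref{eq:ode}) and using (b) for $\Bbbk^{-}$, we see that $D_{N}(s)\to\ell_{\Bbbk}'(s)$ for each $s\in(0,1)$. To bound $D_{N}(s)$, put $\tau=j/N$. Each of $|x(\tau)|=\pi/\sin\pi\tau$ and $2\pi$ is at most $\pi/(2\tau(1-\tau))$. So (\ref{eq:difference}) and (a) for $\Bbbk^{-}$ give
\[
|D_{N}(s)|\leq\bigl(|x(\tau)|+2\pi\bigr)K_{\Bbbk^{-}}\,g(\tau)\leq2\pi K_{\Bbbk^{-}}\,g'(\tau)\leq6\pi K_{\Bbbk^{-}}\,g'(s),
\]
where the last step uses $s\leq\tau$ and $1-s\leq1-\tau+1/N\leq2(1-\tau)$. Now (\ref{eq:integrate}) yields (a) with $K_{\Bbbk}=6\pi K_{\Bbbk^{-}}$. It also yields (b) by dominated convergence, since $g'$ is integrable on $(0,t')$ for every $t'<1$.
\end{proof}

\subsection{\label{sub:proof}Proof of double shuffle relations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first formula, write $P_{u}$ for the polynomial in (\ref{eq:reg}) attached to a word $u$, and extend linearly in $u$. The left-hand side of (\ref{eq:reg}) is multiplicative for $\shuffle$, as one sees by dividing a product of two simplices according to the order of the variables. Hence $(P_{u\shuffle v}-P_{u}P_{v})(\log\varepsilon)\to0$ as $\varepsilon\to0$, which forces $P_{u\shuffle v}=P_{u}P_{v}$. The constant terms give $I_{\beta}(u\shuffle v)=I_{\beta}(u)I_{\beta}(v)$, as required.

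For the second formula, define linear maps $S_{M,N}:\mathfrak{h}^{0}\to\mathbb{C}$ for $0\leq M<N$ by
\[
S_{M,N}(w(k_{1},\dots,k_{d})):=\sum_{M<m_{1}<\cdots<m_{d}<N}x_{m_{1}}^{k_{1}}\cdots x_{m_{d}}^{k_{d}},\qquad S_{M,N}(e_{1}):=1.
\]
Split a product of two such sums according to whether their first variables satisfy $m_{1}<m_{1}'$, $m_{1}>m_{1}'$ or $m_{1}=m_{1}'$. By induction on the total number of variables, the three parts are the images under $S_{M,N}$ of the three terms of (\ref{eq:harmonic}). Thus every $S_{M,N}$ is multiplicative, and in particular
\[
S_{0,N}(u*v)=S_{0,N}(u)\,S_{0,N}(v)\qquad(u,v\in\mathfrak{h}^{0}).
\]
Since $S_{0,N}(w(\Bbbk))=S_{N}(\Bbbk)$, letting $N\to\infty$ and applying Proposition~\ref{prop:limit} gives $Z^{RS}(u*v)=Z^{RS}(u)Z^{RS}(v)$.
\end{proof}

\section{\label{sec:complement}Complementary results}

\subsection{Comparison with the $\xi$-values}

Put $[m]=(1-q^{m})/(1-q)$ with $q=e^{2\pi i/N}$. The $\xi$-values of \cite{BTT} are
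\[
\xi(k_{d},\dots,k_{1}):=\lim_{N\to\infty}\sum_{0<m_{1}<\cdots<m_{d}<N}\prod_{j=1}^{d}\frac{q^{(k_{j}-1)m_{j}}}{[m_{j}]^{k_{j}}}.
\]
The existence of this limit was proved in \cite{BTT}, and its equality with an RSMZV in \cite{Hirose}. We obtain both at once.

\begin{cor}
The limit exists, and $\xi(k_{d},\dots,k_{1})=\zeta^{RS}(k_{1},\dots,k_{d})$.
\end{cor}

\begin{proof}
Since $q^{m}x_{m}=x_{m}-h$, we have
\[
\frac{q^{(k-1)m}}{[m]^{k}}=\Bigl(\frac{1-q}{h}\Bigr)^{k}x_{m}(x_{m}-h)^{k-1}.
\]
Thus, apart from the factor $((1-q)/h)^{\wt(\Bbbk)}$, the sum equals $S_{N}(\Bbbk)$ plus a fixed linear combination of terms $h^{j}S_{N}(\Bbbk')$ with $j\geq1$. As $(1-q)/h\to1$ and $h\to0$, Proposition~\ref{prop:limit} gives the result.
\end{proof}

\subsection{Powers of the loop}

Hirose proves Theorem~\ref{thm:main} as a member of a one-parameter family. We check that the whole family is a formal consequence of this member. Define $I_{\beta^{n}}$ for $n\in\mathbb{Z}$ as in (\ref{eq:reg}). We use two standard facts, which were not needed above.

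First, the path composition formula (see \cite[Section 2]{Gon}) gives
\begin{equation}
\sum_{u}I_{\beta^{n}}(u)\,u=\Phi\exp(2\pi in\,e_{1})\,\Phi^{-1}\quad\text{in }\mathbb{C}\langle\langle e_{0},e_{1}\rangle\rangle,\label{eq:monodromy}
\end{equation}
where $u$ runs over all words and $\Phi$, a series with constant term $1$, is the generating series of the regularized iterated integrals along $[0,1]$. In particular, there is a unique polynomial $L(u;T)$ with $L(u;2\pi in)=I_{\beta^{n}}(u)$ for all $n$.

Second, consider the linear maps $Z:\mathfrak{h}^{0}\to\mathbb{C}$ with $Z(e_{1})=1$ and $Z(u*v)=Z(u)Z(v)$. Their generating series
\[
G(Z):=\sum_{\Bbbk}Z(w(\Bbbk))\,y_{k_{1}}\cdots y_{k_{d}}\in\mathbb{C}\langle\langle y_{1},y_{2},\dots\rangle\rangle
\]
form a group under multiplication, namely the character group of the harmonic Hopf algebra \cite{Hoffman}.

\begin{cor}[\cite{Hirose}]
Put $\tilde{L}(u;T):=L(u;T+\pi i)-L(u;T-\pi i)$. Then
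\begin{itemize}
\item $L(u\shuffle v;T)=L(u;T)L(v;T)$ for $u,v\in\mathbb{Q}\langle e_{0},e_{1}\rangle$,
\item $2\pi i\,\tilde{L}(u*v;T)=\tilde{L}(u;T)\tilde{L}(v;T)$ for $u,v\in\mathfrak{h}^{0}$.
\end{itemize}
\end{cor}

\begin{proof}
Both identities are polynomial in $T$. The first holds at $T=2\pi in$ by the argument of Section~\ref{sub:proof} applied to $\beta^{n}$. The second, at $T=(2n+1)\pi i$, says that $Z_{n}:=(I_{\beta^{n+1}}-I_{\beta^{n}})/(2\pi i)$ is multiplicative on $(\mathfrak{h}^{0},*)$. For $n=0$ this is Theorem~\ref{thm:main}. It also holds for $n=-1$, because $\beta^{-1}$ is the complex conjugate of $\beta$ and so $Z_{-1}=\overline{Z_{0}}$. By (\ref{eq:monodromy}),
\[
\sum_{u}Z_{n}(u)\,u=\Phi\cdot\exp(2\pi in\,e_{1})\frac{\exp(2\pi i\,e_{1})-1}{2\pi i}\cdot\Phi^{-1}.
\]
Keep only the words which begin and end with $e_{1}$, and delete their last letter. The middle factor is a series in $e_{1}$ without constant term, so this selection only discards the words of $\Phi$ beginning with $e_{0}$ and the words of $\Phi^{-1}$ ending with $e_{0}$. We obtain
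\[
G(Z_{n})=A\exp(2\pi in\,e_{1})\,B,
\]
where $A,B\in\mathbb{C}\langle\langle y_{1},y_{2},\dots\rangle\rangle$ have constant term $1$ and do not depend on $n$. Therefore
\[
G(Z_{n})=\bigl(G(Z_{0})\,G(Z_{-1})^{-1}\bigr)^{n}\,G(Z_{0})
\]
lies in the group above, and $Z_{n}$ is multiplicative for every $n$.
\end{proof}

\end{document}
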